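\documentclass[11pt,a4paper]{article}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{fullpage}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}[section]
\newtheorem{question}[lemma]{Question}
\theoremstyle{remark}
\newtheorem{claim}{Claim}

\title{\bf Removing cycles from a dense graph, one at a time}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We give a short, self-contained proof of the theorem of Harvey and Wood that average degree $\tfrac43kr$ forces $k$ vertex disjoint cycles of order at least $r$. The cycles are built greedily, and each one costs at most $r+1$ in average degree.
\end{abstract}

\section{Introduction}

The theorem of Corr\'adi and Hajnal~\cite{CH} guarantees $k$ (vertex) disjoint cycles whenever a graph has minimum degree at least $2k$ and order at least $3k$. One consequence is that average degree $4k-2$ forces $k$ disjoint cycles. The graphs $K_{2k-1,n}$, with $n$ large, show that no smaller number does.

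Harvey and Wood~\cite{HW} asked in addition that each cycle have order at least $r\geq3$, and proved that average degree $\tfrac43kr$ suffices when $k\geq6$. Their proof is a long analysis of an optimal packing of cycles, supported by rerouting lemmas, one of which is reduced to systems of integer inequalities. Cs\'oka, Lo, Norin, Wu and Yepremyan~\cite{CLNWY} lowered the bound to $k(r+1)-2$ for all $k$, and theirs is the simplest earlier proof that we know. They find two disjoint dense subgraphs by rounding a fractional vertex partition in two stages, iterate, and apply the Erd\H{o}s--Gallai theorem on long cycles~\cite{EG} to each piece. Wang and Wu~\cite{WW} later refined this rounding method.

Here we show that a greedy argument, with one count of degrees, is enough. It needs no rerouting, no rounding and no external theorem.

\begin{theorem}
\label{thm:main}
Let $k\geq1$ and $r\geq3$ be integers. If a graph has average degree at least $(k+1)(r+1)-4$, then it has $k$ disjoint cycles of order at least $r$.
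\end{theorem}

Since
\[
\tfrac43kr-\bigl((k+1)(r+1)-4\bigr)=\tfrac13(k-3)(r-3),
\]
Theorem~\ref{thm:main} contains the theorem of Harvey and Wood, with $k\geq3$ in place of $k\geq6$. Like them, we begin by passing to a minor.

\section{A Minor Reduction}

Graphs are finite, simple and non-empty. We write $|G|$, $e(G)$ and $d(G)$ for the order, the number of edges and the average degree of $G$. A \emph{minor} of $G$ is a graph obtained from a subgraph of $G$ by contracting edges. Undoing a contraction turns disjoint cycles into disjoint cycles that are no shorter, so we may look for our cycles in any minor. The next theorem supplies them one at a time.

\begin{theorem}
\label{thm:minor}
Let $r\geq3$ and $q\geq2r-2$ be integers. If $d(G)\geq q$, then some minor of $G$ is the disjoint union of a cycle of order $r$ and a graph of average degree at least $q-r-1$.
\end{theorem}

To deduce Theorem~\ref{thm:main}, take $q=(k+1)(r+1)-4\geq2r-2$. Theorem~\ref{thm:minor} gives one cycle, which settles the case $k=1$. If $k\geq2$, then the remaining graph has average degree at least $k(r+1)-4$, and it contains the other $k-1$ cycles by induction.

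The study of the average degree that forces a given minor goes back to Mader~\cite{Mader}. For a disjoint union of cycles of orders $r_1\leq\dots\leq r_k$, Cs\'oka et al.~\cite{CLNWY} obtained the bound $\sum_i(r_i+1)-2$, confirming conjectures of Reed and Wood~\cite{RW} and of Harvey and Wood~\cite{HW}. Although we do not need it, this bound also follows from Theorem~\ref{thm:minor}. For $k\geq2$ it is at least $2r_1$, so we may split off a cycle of order $r_1$ and use induction. For $k=1$ we use the Erd\H{o}s--Gallai theorem~\cite{EG}: if $r\geq3$ and $2e(G)>(r-1)(|G|-1)$, then $G$ has a cycle of order at least $r$.

Say that $G$ is \emph{$q$-minimal} if $d(G)\geq q$ and every minor of $G$ with fewer vertices has average degree less than $q$. Each edge of such a graph lies in many triangles. This observation is due to Mader, and it is also the starting point of~\cite{HW}.

\begin{theorem}
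\label{thm:minimal}
Let $r\geq3$ and $q\geq2r-2$ be integers. If $G$ is $q$-minimal, then $G$ has a cycle $C$ of order $r$ such that $G-V(C)$ has a subgraph of average degree at least $q-r-1$.
\end{theorem}

To obtain Theorem~\ref{thm:minor}, apply Theorem~\ref{thm:minimal} to a minor of least order among those with average degree at least $q$. We prove Theorem~\ref{thm:minimal} next, using two counting lemmas that are proved in Section~\ref{sec:lemmas}.

\section{Proof of Theorem~\ref{thm:minimal}}

Call a graph $H$ \emph{$p$-dense} if it has a subgraph $R$, called a \emph{witness}, with
\[
|R|\geq2\qquad\text{and}\qquad 2e(R)\geq p(|R|-1).
\]
(Density is also measured against $|R|-1$ in~\cite{CLNWY,EG}.) Deleting an arbitrary vertex can cost $2$ in the value of $p$. We shall grow a cycle whose vertices, taken singly or in pairs, cost only $1$ each.

As in~\cite{HW}, we count an edge as a cycle of order $2$, and we lengthen cycles through triangles. If $uy$ is an edge of a cycle $C$, and $x\notin V(C)$ is adjacent to both $u$ and $y$, then \emph{inserting} $x$ between $u$ and $y$ gives a cycle of order $|C|+1$.

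\begin{claim}
\label{claim:insert}
If $C$ is a cycle of $G$ with $2\leq|C|\leq r-1$, then a vertex can be inserted between the ends of any edge of $C$.
\end{claim}
\begin{proof}
Otherwise the ends of some edge of $C$ have all their common neighbours in $C$. Contracting this edge removes one vertex and at most $|C|-1<\tfrac12q$ edges from $G$. The average degree stays at least $q$, contrary to minimality.
\end{proof}

Let $C$ be a cycle of $G$ with $2\leq|C|\leq r$, and let $y\in V(C)$. Call the pair $(C,y)$ \emph{good} if
\[
G-\bigl(V(C)\setminus\{y\}\bigr)\quad\text{is $(q+2-|C|)$-dense.}
\]
A good pair exists. Indeed, let $v$ be a vertex of minimum degree in $G$. By minimality $v$ is not isolated, so it has a neighbour $w$. By Lemma~\ref{lem:delete}(a), $G-v$ is $q$-dense, so $(vw,w)$ is good.

Fix a good pair $(C,y)$ with $|C|$ maximum. Put $H:=G-(V(C)\setminus\{y\})$ and $p:=q+2-|C|$, so that $H$ is $p$-dense and $p\geq 2r-|C|\geq3$.

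If $|C|=r$, then Lemma~\ref{lem:delete}(b) shows that $G-V(C)=H-y$ has a subgraph of average degree at least $p-2=q-r$, and we are done. So suppose that $|C|\leq r-1$, and hence $p\geq4$. By Claim~\ref{claim:insert}, we can insert a vertex $x$ next to $y$ in $C$. The resulting cycle $C'$ contains the edge $xy$, and
\[
H=G-\bigl(V(C')\setminus\{x,y\}\bigr).
\]
From now on the roles of $x$ and $y$ are symmetric.

\begin{claim}
\label{claim:long}
$|C'|=r$.
\end{claim}
\begin{proof}
Suppose that $|C'|\leq r-1$, and apply Lemma~\ref{lem:pair} to the edge $xy$ of $H$. Up to exchanging $x$ and $y$, there are two outcomes. In the first, $H-x$ is $(p-1)$-dense, so $(C',y)$ is good. In the second, $x$ and $y$ have a common neighbour $z$ in $H$ such that $H-\{x,z\}$ is $(p-2)$-dense. Inserting $z$ between $x$ and $y$ in $C'$ then gives a cycle $C''$ of order $|C|+2\leq r$, and $(C'',y)$ is good. Both outcomes contradict the maximality of $|C|$.
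\end{proof}

By Claim~\ref{claim:long}, $p=q+3-r$. By Lemma~\ref{lem:delete}(b), $G-V(C')=H-\{x,y\}$ has a subgraph of average degree at least $p-4=q-r-1$. Thus $C'$ is the required cycle. \qed

\section{Ancillary Lemmas}
\label{sec:lemmas}

The two lemmas below concern arbitrary graphs. Both use the fact that a witness $R$ for a $p$-dense graph has $|R|\geq p$, which holds because $2e(R)\leq|R|(|R|-1)$. The first lemma converts between average degree and density.

\begin{lemma}
\label{lem:delete}
Let $H$ be a graph and let $p\geq2$.
\begin{enumerate}
\item[(a)] If $d(H)\geq p$ and $v$ has minimum degree in $H$, then $H-v$ is $p$-dense.
\item[(b)] If $H$ is $p$-dense and $S$ is a set of $s$ vertices, where $1\leq s\leq\tfrac12p$, then $H-S$ has a subgraph of average degree at least $p-2s$.
\end{enumerate}
\end{lemma}
\begin{proof}
(a) We have $|H|\geq3$ and $2e(H-v)\geq d(H)|H|-2d(H)\geq p(|H|-2)$.

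(b) Take a witness $R$, of order $m\geq p>s$. Delete exactly $s$ vertices from $R$, including all those that lie in $S$. Each has degree at most $m-1$. What remains has at most $m-1$ vertices, and its degrees sum to at least $(p-2s)(m-1)\geq0$.
\end{proof}

The second lemma is the heart of the proof. If both ends of an edge are expensive to delete, then they have so many common neighbours that one of these is cheap enough to compensate.\footnote{The lemma was suggested by an inequality of de Caen~\cite{deCaen}, which we do not use: in a graph with $m$ vertices and $\tfrac12p(m-1)$ edges, the mean of $\deg u+\deg v$ over the edges $uv$ is at most $m+p-2$. Deleting a vertex of minimum degree together with a neighbour, which is how our cycle starts, also appears in~\cite[Section~2]{WW}.}

\begin{lemma}
\label{lem:pair}
Let $p\geq4$ be an integer, and let $xy$ be an edge of a $p$-dense graph $H$. Then, possibly after exchanging $x$ and $y$, one of the following holds:
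\begin{enumerate}
\item[(i)] $H-x$ is $(p-1)$-dense;
\item[(ii)] $x$ and $y$ have a common neighbour $z$ such that $H-\{x,z\}$ is $(p-2)$-dense.
\end{enumerate}
\end{lemma}
\begin{proof}
Let $R$ be a witness of least order, which we may take to be induced, and let $m:=|R|\geq p$. Degrees and neighbours are taken in $R$ throughout. For no vertex $v$ of $R$ is $R-v$ $p$-dense. Hence every vertex of $R$ has degree greater than $\tfrac12p$, and $d(R)<p$ by Lemma~\ref{lem:delete}(a).

If $x$ or $y$ is not in $R$, then (i) holds. So assume that both are in $R$, with $\deg x\leq\deg y$. Let $b:=m-1-\deg x$ be the number of non-neighbours of $x$, not counting $x$ itself. If $2b\geq m-p$, then
\[
2e(R-x)\geq p(m-1)-2(m-1-b)\geq(p-1)(m-2),
\]
and (i) holds. We may therefore assume that $m-2b>p$.

Let $W$ consist of $x$, $y$ and their common neighbours. At most $2b$ vertices of $R$ lie outside $W$, so $|W|>p$. If every vertex of $W$ had degree at least $p+b$, then
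\[
\sum_{v\in V(R)}(\deg v-p)\;\geq\;|W|\cdot b-2b\cdot\tfrac12p\;\geq\;0,
\]
contrary to $d(R)<p$. So some $z\in W$ has $\deg z\leq p+b-1$. Since $\deg y\geq\deg x=m-1-b>p+b-1$, the vertex $z$ is neither $x$ nor $y$, and is therefore adjacent to both. Deleting $x$ and $z$ removes $\deg x+\deg z-1\leq m+p-3$ edges and leaves $m-2\geq2$ vertices. Thus
\[
2e(R-\{x,z\})\geq p(m-1)-2(m+p-3)=(p-2)(m-3),
\]
and (ii) holds.
\end{proof}

\section{Open Problems}

When $r$ is odd, the loss of $r+1$ in Theorem~\ref{thm:minor} cannot be reduced to $r$. To see this, let $s=\tfrac12(r+1)k-1$. The graph $K_{s,n}$ does not have $k$ disjoint cycles of order at least $r$, since each such cycle uses at least $\tfrac12(r+1)$ vertices from each side. Its average degree approaches $(r+1)k-2$ as $n$ grows, whereas a loss of $r$ would make average degree $r(k+1)-2$ sufficient. These facts are incompatible for $k>r$.

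When $r$ is even, this obstruction disappears. Our proof already loses only $r$ if there is a good pair $(C,y)$ with $|C|=r$, which suggests the following question.

\begin{question}
For even $r$, does Theorem~\ref{thm:minor} hold with $q-r$ in place of $q-r-1$?
\end{question}

Together with the Erd\H{o}s--Gallai theorem, a positive answer would show that, for even $r$, average degree $rk-1$ forces $k$ disjoint cycles of order at least $r$. Harvey and Wood~\cite{HW} conjectured that $rk-2$ is enough when $k\geq3$, $r\geq6$ is even, and the graph has at least $rk$ vertices.

\end{document}
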